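# Linear rank inequalities and the entropy cone of stabilizer states on five or more parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For at most four parties, linear rank inequalities describe the entropies of stabilizer states completely. The quantum linear rank (QLR) cone of Bao, Cheng, Hernández-Cuenca and Su extends this description to any number $n$ of parties. Whether it equals the stabilizer entropy cone was left open, already for $n=5$. We prove that the two cones differ for every $n\ge5$. More precisely: 1) we give a facet of the $n$-party stabilizer cone that does not follow from the QLR inequalities; 2) we give an explicit vector that satisfies the QLR inequalities of every characteristic and violates this facet inequality, although adding one Bell pair moves it into the stabilizer cone; and 3) we show that, for each prime local dimension, the stabilizer cone is cut out exactly by the balanced linear rank inequalities in $n+1$ variables, the purifying party being one of them. The main tool turns a linear code into a pure stabilizer state while preserving, up to a modular term, its ranks on all sets of less than half the total weight.

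## I. INTRODUCTION

The von Neumann entropies of the subsystems of an $n$-party quantum state form a vector with $2^n-1$ components. For $n\le3$, strong subadditivity and weak monotonicity imply all linear inequalities among them [14]. For more parties, much of the work has concentrated on stabilizer states, which underlie most quantum error-correcting codes.

Linden, Matúš, Ruskai and Winter [11] and Gross and Walter [8] showed that stabilizer entropies obey inequalities known from the theory of subspace arrangements. For $n=4$, adding Ingleton's inequality [9] gives a complete description [11]. For five subspaces, all linear rank inequalities are known [5]. Bao, Cheng, Hernández-Cuenca and Su [1] used them to define the *quantum linear rank cone*. This cone contains the five-party stabilizer cone, and they asked whether stabilizer entropies obey any further inequality.

In this work, we show that they do. Every five-party stabilizer state satisfies
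$$
\begin{aligned}
&S_{AB}+S_{AD}+S_{BC}+S_{BE}+S_{CD}+S_{DE}+S_{ABCD}+S_{ACDE}+S_{BCDE}\\
&\quad\ge S_B+S_D+S_E+S_{AC}+S_{ACD}+S_{ADE}+S_{BCD}+S_{CDE}+S_{ABCDE}.
\end{aligned}\tag{1}
$$
We prove that (1) is a facet of the stabilizer cone and fails on the QLR cone, and we obtain such an inequality for every $n\ge5$.

### A. Notation

Throughout, $n\ge2$, $p$ is a prime, and $\Omega$ is a set of $n+1$ parties. We write $\mathcal F(\Omega)$ for the space of functions $f:2^\Omega\to\mathbb R$ with $f(\emptyset)=0$. Unions are written by juxtaposition, and
$$I_f(x;y|z)=f(xz)+f(yz)-f(z)-f(xyz),\qquad I_f(x;y)=f(x)+f(y)-f(xy).$$

For nonempty $R\subseteq\Omega$, let $\chi_R(X)=1$ if $R\subseteq X$, and $\chi_R(X)=0$ otherwise. The functions $\chi_R$ form a basis of $\mathcal F(\Omega)$. Those with $|R|=1$ span the space $\mathrm{Mod}$ of *modular* functions. A linear functional $J$ on $\mathcal F(\Omega)$, and also the inequality $J\ge0$, is called *balanced* if $J$ vanishes on $\mathrm{Mod}$.

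A function $f$ is *symmetric* if $f(X)=f(\Omega\setminus X)$ for all $X$. These functions form a space $\mathrm{Sym}$ of dimension $2^n-1$. By purification, we regard the entropy vector of an $n$-party state as an element of $\mathrm{Sym}$. A valid inequality defines a *facet* of a full-dimensional cone if the points of the cone attaining equality span a hyperplane.

### B. Motivation

A description of the stabilizer cone says which patterns of entanglement quantum codes can produce. The QLR cone is a natural candidate for it. The two cones agree for $n\le4$. For $n=5$, all 31 QLR inequalities, counted up to symmetry, are facets of the stabilizer cone, and 59 orbits of extreme rays of the QLR cone are known to be realized by stabilizer states [2].

### C. Related work and the open problems considered

We address two problems, summarized in Table I.

1) *Is the five-party stabilizer cone equal to the QLR cone?* This is posed in [1, Section 2.3] and remains open in [2, Section 4.2]. The latter work separates the stabilizer cone from the smaller hypergraph cone, but not from the QLR cone.

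2) *Which linear rank inequalities describe the stabilizer cone for general $n$?* Balanced information inequalities and inequalities derived from common information hold for stabilizer states [8], [11]. For prime local dimension, all balanced linear rank inequalities hold [12, Theorem 5.9]. These results give outer bounds.

**TABLE I. Existing and new descriptions of the stabilizer cone**

| Work | Parties | Result |
|---|---|---|
| [11], [14] | $n\le4$ | Equal to the QLR cone |
| [1], [2] | $n=5$ | Contained in the QLR cone; equality open |
| Theorems 3 and 4 | Every $n\ge5$ | Different from the QLR cone; explicit new facet |
| Theorem 1 | Every $n$, prime local dimension | Cut out by balanced rank inequalities in $n+1$ variables |

### D. Contributions and main results

1) We answer the first problem negatively, and extend the answer to all $n\ge5$. Theorem 3 gives the new facets. Theorem 4 gives the separating vectors.

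2) For prime local dimension, Theorem 1 answers the second problem. By Theorem 4, the number $n+1$ of variables in it cannot be lowered to $n$ when $n\ge5$.

3) Theorem 2 transfers facets from the cone of linear rank functions to the stabilizer cone.

The linear rank inequalities that we use are not new. They belong to the families derived from common information by Dougherty, Freiling and Zeger [5], and are close relatives of Kinser's inequalities [10]. Their validity for stabilizer states follows from [11]. What we add is that, with the purifying party as a variable, they define facets that the QLR cone misses.

### E. Organization

Section II defines the cones. Section III proves Theorem 1. Section IV constructs pure states from codes and proves Theorem 2. Sections V and VI give the new facets and the separation. Two standard arguments are recalled in the appendices.

## II. LINEAR CODES, STABILIZER STATES AND THEIR CONES

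This section collects known definitions and facts.

### A. Rank functions of linear codes

**Definition 1 (Rank functions).** Let $\mathcal C\subseteq\bigoplus_{i\in\Omega}\mathbb F^{k_i}$ be a linear code over a field $\mathbb F$, and let $\pi_X$ be the projection onto the blocks in $X$. The *rank function* of $\mathcal C$ is $r(X)=\dim\pi_X(\mathcal C)$.

We denote by $\Lambda^p(\Omega)$ the closed convex cone generated by the rank functions over $\mathbb F_p$. A *linear rank inequality in characteristic $p$* is a homogeneous linear inequality valid on $\Lambda^p(\Omega)$.

Direct sums of codes add rank functions. An $\mathbb F_{p^s}$-linear code is also $\mathbb F_p$-linear, and passing to the smaller field multiplies its rank function by $s$.

**Example 2.** The following are rank functions over every field.

1. Every modular function with nonnegative integer values, by taking the whole space.
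2. For nonempty $U\subseteq\Omega$, the function $u_U$ of the repetition code on $U$. It equals $1$ on sets meeting $U$ and $0$ on all other sets. By inclusion and exclusion,
$$u_U=\sum_{\emptyset\ne R\subseteq U}(-1)^{|R|+1}\chi_R.\tag{2}$$
3. For $|R|\ge2$, the function $z_R(X)=|X\cap R|-\chi_R(X)$ of the code of zero-sum vectors on $R$.

Items 1 and 3 show that rank functions span $\mathcal F(\Omega)$.

### B. Stabilizer states

Let party $i$ have the Hilbert space $\mathbb C[G_i]$, where $G_i$ is a finite abelian group, and put $G_X=\bigoplus_{i\in X}G_i$. A pure stabilizer state determines a maximal isotropic subgroup $L\subseteq\bigoplus_i(G_i\times\widehat G_i)$, of order $|G_\Omega|$. Its entropies are [6], [8], [11]
$$S(X)=\log|G_X|-\log|L_X|,\tag{3}$$
where $L_X$ consists of the elements of $L$ supported on $X$. Since $S$ is symmetric and $|\pi_X(L)|=|L|/|L_{\Omega\setminus X}|$, we also have
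$$S(X)=\log|\pi_X(L)|-\log|G_X|.\tag{4}$$

**Definition 3 (Stabilizer cones).** We denote by $\Sigma_n\subseteq\mathrm{Sym}$ the closed convex cone generated by the entropy vectors of pure stabilizer states on $\Omega$. We define $\Sigma_n^p\subseteq\Sigma_n$ in the same way, allowing only $G_i=\mathbb F_p^{k_i}$.

For $P=\{x,y\}$, a Bell pair between $x$ and $y$ has the normalized entropy vector
$$\beta_P=2u_P-\chi_{\{x\}}-\chi_{\{y\}}.\tag{5}$$
This function is symmetric. Its restriction to the subsets of $\Omega\setminus\{e\}$ is modular whenever $e\in P$.

### C. The quantum linear rank cone

**Definition 4 (QLR cones).** The cone $\mathrm{QLR}_n^p$ consists of all $S\in\mathrm{Sym}$ with the following property: for every $e\in\Omega$, the restriction of $S$ to the subsets of $\Omega\setminus\{e\}$ satisfies all balanced linear rank inequalities in $n$ variables and characteristic $p$.

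The cone $\mathrm{QLR}_n$ is defined likewise, using only the inequalities valid in every characteristic. Thus $\mathrm{QLR}^p_n\subseteq\mathrm{QLR}_n$.

For $n\le5$, the facets of the linear rank cone other than monotonicity are balanced, and $\mathrm{QLR}_n$ is the cone of [1]. Letting $e$ vary accounts for the purification symmetry and turns strong subadditivity into weak monotonicity.

## III. A DESCRIPTION OF THE STABILIZER CONES

In this section, we show that the outer bound of [12] is exact once the purifying party is counted as a variable. We use Calderbank–Shor–Steane (CSS) states, in the manner of the known passage from stabilizer codes to CSS codes of twice the size [3].

For $f\in\mathcal F(\Omega)$, define
$$(\sigma f)(X)=f(X)+f(\Omega\setminus X)-f(\Omega).$$

**Lemma 5 (Entropies of CSS states).** If $r$ is the rank function of a code $\mathcal C$ over a finite field of characteristic $p$, then $\sigma r\in\Sigma_n^p$.

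*Proof.* Up to scaling, we may assume that the field is $\mathbb F_p$. The uniform superposition of the codewords is a stabilizer state with $L=\mathcal C\times\mathcal C^\perp$. Put $k_X=\sum_{i\in X}k_i$. By the duality between projections and subcodes [7],
$$\dim(\mathcal C^\perp)_X=k_X-r(X),\qquad\dim\mathcal C_X=r(\Omega)-r(\Omega\setminus X).$$
Substituting in (3) gives $S=(\log p)\,\sigma r$. ∎

**Theorem 1 (Description of $\Sigma_n^p$).** For $S\in\mathrm{Sym}$, the following are equivalent:

1. $S\in\Sigma_n^p$.
2. $S$ satisfies all balanced linear rank inequalities in $n+1$ variables and characteristic $p$.
3. $S$ lies in the closed convex cone generated by the entropy vectors of CSS states over $\mathbb F_p$.

*Proof.* By (4), a stabilizer entropy vector over $\mathbb F_p$ is a positive multiple of a rank function minus a modular function. Hence item 1 implies item 2.

Assume item 2. By the separation theorem for convex cones, $S$ lies in the closure of $\Lambda^p(\Omega)+\mathrm{Mod}$. The linear map $\sigma$ vanishes on $\mathrm{Mod}$ and sends rank functions to multiples of CSS entropy vectors. Since $\sigma S=2S$, item 3 follows.

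Item 3 clearly implies item 1. ∎

In particular, $\Sigma_n^p\subseteq\mathrm{QLR}_n^p$. Theorem 1 does not yet show that this inclusion is ever strict. An inequality in $n+1$ variables may become redundant on symmetric functions, as happens for all five-variable inequalities when $n=4$.

## IV. PURE STATES WITH PRESCRIBED ENTROPIES ON LIGHT SETS

In this section, we show that symmetry imposes no constraint, up to modular terms, on the sets of less than half the total weight.

### A. The construction

**Definition 6 (Weightings and light sets).** A *weighting* is a modular function $w$ with positive integer values on the parties and with $w(\Omega)$ odd. A set $X$ is *light* if $w(X)<w(\Omega)/2$, and *heavy* otherwise.

Exactly one of $X$ and $\Omega\setminus X$ is light. We denote by $\Pi_wf$ the unique symmetric function that agrees with $f$ on the light sets. Thus $\Pi_w$ is a linear projection of $\mathcal F(\Omega)$ onto $\mathrm{Sym}$.

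We need the standard truncation of matroid theory [13], whose proof is recalled in Appendix A.

**Lemma 7 (Truncation).** If $g$ is a rank function over $\mathbb F_p$ and $m\ge0$ is an integer, then $\min\{g,m\}$ is a rank function over some finite extension of $\mathbb F_p$.

**Proposition 8 (Padding).** Let $w$ be a weighting and let $f=r+\mu$, where $r$ is a rank function over $\mathbb F_p$ and $\mu$ is an integer-valued modular function. If $N$ is an integer with
$$N\ge\max_{i}|\mu(i)|\qquad\text{and}\qquad N\ge2\max_X|f(X)|,$$
then $\Pi_w(f+Nw)\in\Sigma_n^p$.

*Proof.* The modular function $\mu+Nw$ has nonnegative integer values. Hence $g=f+Nw$ is a rank function over $\mathbb F_p$.

If $X$ is light and $Y$ is heavy, then $w(Y)-w(X)\ge1$, and so $g(Y)\ge g(X)$. Let $m$ be the largest value of $g$ on a light set, and put $r'=\min\{g,m\}$. Then $r'=g$ on light sets and $r'=m$ on heavy sets. For light $X$, both $\Omega\setminus X$ and $\Omega$ are heavy, so
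$$(\sigma r')(X)=g(X)+m-m=g(X).$$
As $\sigma r'$ is symmetric, it equals $\Pi_wg$. By Lemmas 7 and 5, it belongs to $\Sigma_n^p$. ∎

### B. Transferring inequalities and facets

**Theorem 2 (Transfer).** Let $w$ be a weighting, and let $J$ be a nonzero balanced functional such that $J(f)$ depends only on the values of $f$ on light sets.

1. $J\ge0$ holds on $\Sigma_n^p$ if, and only if, it holds on $\Lambda^p(\Omega)$.
2. If it does, and the rank functions $r$ over $\mathbb F_p$ with $J(r)=0$ span $\ker J$, then $J\ge0$ defines a facet of $\Sigma_n^p$.

*Proof.* We have $J\circ\Pi_w=J$ and $J(w)=0$. Hence $J(\Pi_w(r+Nw))=J(r)$ for every $r$ and $N$. Item 1 now follows from Theorem 1 and Proposition 8.

For item 2, Proposition 8 with $f=0$ gives $\Pi_ww\in\Sigma_n^p$. Therefore the span of $\Sigma_n^p$ contains $\Pi_wr$ for every rank function $r$, and so it equals $\mathrm{Sym}$.

In the same way, the span of $\Sigma_n^p\cap\ker J$ contains $\Pi_wr$ whenever $J(r)=0$. It thus contains $\Pi_w(\ker J)=\mathrm{Sym}\cap\ker J$. This is a hyperplane of $\mathrm{Sym}$, because $J\circ\Pi_w\neq0$. ∎

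The same construction identifies exactly what the QLR cone fails to see.

**Corollary 9 (QLR cones and Bell pairs).** Let $B_e$ be the span of the vectors $\beta_P$ with $e\in P$. Then
$$\mathrm{QLR}_n^p=\bigcap_{e\in\Omega}\overline{\Sigma_n^p+B_e}.$$

*Proof.* Fix $e$ and put $\Omega'=\Omega\setminus\{e\}$. Restriction is a linear isomorphism from $\mathrm{Sym}$ to $\mathcal F(\Omega')$, and it maps $B_e$ onto the modular functions. It suffices to show that it maps $\overline{\Sigma_n^p+B_e}$ onto $\overline{\Lambda^p(\Omega')+\mathrm{Mod}}$.

One inclusion follows from (4). For the other, give weight $n+1$ to $e$ and weight $1$ to every other party. The light sets are then the subsets of $\Omega'$. Apply Proposition 8 to any code on $\Omega'$, with an empty block at $e$. ∎

## V. NEW FACETS OF THE STABILIZER CONES

From now on, let $n\ge5$ and $t=n-1$, and write $\Omega=\{a,b,c_1,\dots,c_t\}$. Put $x_j=a$ for odd $j$ and $x_j=b$ for even $j$.

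### A. The inequalities

**Definition 10 (Alternating chain functional).** For $f\in\mathcal F(\Omega)$, let
$$K_n(f)=I_f(a;c_1)+\sum_{j=2}^tI_f(x_j;c_j|c_{j-1})+I_f(a;b|c_t)-I_f(a;b).$$

This functional is balanced. For $n=5$, rename $(a,b,c_1,c_2,c_3,c_4)$ as $(A,B,C,D,E,O)$, and eliminate the purifier $O$ by symmetry. Then $K_5(S)\ge0$ is exactly (1).

The next lemma is the common information argument of [5], [11]. We include its proof in Appendix B.

**Lemma 11.** We have $K_n\ge0$ on $\Sigma_n$, and on $\Lambda^p(\Omega)$ for every $p$.

We will use the following sets:
$$
\begin{aligned}
P_j&=\{x_j,c_j\}&&(1\le j\le t),\\
T_j&=\{x_j,c_{j-1},c_j\}&&(2\le j\le t),\qquad T_{t+1}=\{a,b,c_t\},\\
U_j&=\{a,b,c_j,\dots,c_t\}&&(1\le j\le t).
\end{aligned}
$$
Let $\mathcal R$ be the family of the $t$ pairs $P_j$ and the $t$ triples $T_j$.

**Lemma 12.** We have $K_n(\chi_R)=-1$ if $R\in\mathcal R$, and $K_n(\chi_R)=0$ otherwise.

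*Proof.* On $\chi_R$, the functional $I(x;y|z)$ equals $-1$ if $R$ is $\{x,y\}$ or $\{x,y,z\}$, and $0$ otherwise. The functional $I(x;y)$ equals $-1$ if $R=\{x,y\}$, and $0$ otherwise. Add these values. The two contributions of $R=\{a,b\}$ cancel. ∎

**Lemma 13.** There is a weighting for which all sets of size at most two, and all triples $T_j$, are light. For this weighting, $K_n$ depends only on light sets.

*Proof.* For $n=5$, give $(a,b,c_1,c_2,c_3,c_4)$ the weights $(2,1,3,2,2,3)$. The total is $13$. Every pair has weight at most $6$, and each of the four triples $T_j$ has weight $6$.

For even $n\ge6$, give every party weight $1$. For odd $n\ge7$, give one party weight $2$ and the others weight $1$. In both cases, all triples are light.

Finally, the only sets of size greater than two that occur in $K_n$ are the $T_j$. ∎

We fix this weighting $w$ for the rest of the paper.

**Remark 14.** The alternation of $a$ and $b$ matters when $n=5$. In Kinser's six-variable inequality [10], two of the triples are complementary, so no weighting makes both of them light.

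### B. The facet property

**Theorem 3 (New facets).** For every $n\ge5$, the inequality $K_n\ge0$ defines a facet of $\Sigma_n$, and of $\Sigma_n^p$ for every prime $p$.

*Proof.* Let $\mathcal W\subseteq\ker K_n$ be the span of the rank functions over $\mathbb F_p$ on which $K_n$ vanishes. We show that $\mathcal W=\ker K_n$.

By Example 2 and Lemma 12, $\mathcal W$ contains all modular functions and all $z_R$ with $R\notin\mathcal R$. Hence it contains $\chi_R$ for every $R\notin\mathcal R$. By (2), for every $U$ we then have
$$u_U\equiv\sum_{T_i\subseteq U}\chi_{T_i}-\sum_{P_i\subseteq U}\chi_{P_i}\pmod{\mathcal W}.\tag{6}$$
If $U$ contains as many triples $T_i$ as pairs $P_i$, then $K_n(u_U)=0$, and so $u_U\in\mathcal W$. We apply this in two ways.

1) Take $U=T_j$, with $2\le j\le t$. Since $x_{j-1}\ne x_j$, the only members of $\mathcal R$ inside $U$ are $P_j$ and $T_j$. Thus $\chi_{P_j}\equiv\chi_{T_j}$.

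2) Take $U=U_j$, with $1\le j\le t$. The members of $\mathcal R$ inside $U$ are $P_j,\dots,P_t$ and $T_{j+1},\dots,T_{t+1}$. Thus $\sum_{i=j}^t(\chi_{T_{i+1}}-\chi_{P_i})\equiv0$. As this holds for every $j$, we get $\chi_{P_j}\equiv\chi_{T_{j+1}}$.

Together, these relations give
$$\chi_{P_1}\equiv\chi_{T_2}\equiv\chi_{P_2}\equiv\cdots\equiv\chi_{P_t}\equiv\chi_{T_{t+1}}.$$
Hence $\mathcal W$ has codimension at most one, and it equals $\ker K_n$.

By Lemmas 11 and 13 and Theorem 2, $K_n\ge0$ defines a facet of $\Sigma_n^p$. It is valid on the larger cone $\Sigma_n$, so it defines a facet of that cone too. ∎

## VI. SEPARATION FROM THE QUANTUM LINEAR RANK CONE

In this section, we construct a vector outside $\Sigma_n$ that is repaired by a Bell pair on any one of the pairs $P_j$. These pairs cover $\Omega$, which will force the vector into the QLR cone.

Define
$$h=\chi_{P_1}+\sum_{j=2}^{t+1}\chi_{T_j}-\sum_{|R|\ge2,\ |R|\ne3}\chi_R .$$
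The coefficient of $\chi_{P_1}$ in $h$ is $0$, that of every other $\chi_{P_j}$ is $-1$, and that of every $\chi_{T_j}$ is $1$. By Lemma 12,
$$K_n(h)=(t-1)-t=-1.\tag{7}$$

**Proposition 15.** For each $1\le j\le t$, we have $h+u_{P_j}=r_j+\mu_j$, where $r_j$ is a rank function over every field and $\mu_j$ is an integer-valued modular function.

*Proof.* Consider the family $\mathcal U=\{U_j,T_2,\dots,T_j\}$, which is $\{\Omega\}$ when $j=1$. Put $g=\sum_{U\in\mathcal U}u_U$, and let $\nu(R)$ be the number of members of $\mathcal U$ that contain $R$.

Consecutive triples $T_i$ and $T_{i+1}$ in $\mathcal U$ share only $c_i$. Nonconsecutive ones share at most one of $a,b$. Moreover, $T_i\cap U_j=\{x_i\}$ for $i<j$, and $T_j\cap U_j=P_j$. Therefore $\nu(R)\le1$ whenever $|R|\ge2$, with the single exception $\nu(P_j)=2$ when $j\ge2$.

For $|R|\ge2$, let $\gamma_R$ be the coefficient of $\chi_R$ in $h+u_{P_j}-g$. We use (2) to check that $\gamma_R\le0$.

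1) Let $|R|=2$. Then
$$\gamma_R=-1+[R=P_1]-[R=P_j]+\nu(R),$$
where a bracket equals $1$ if its condition holds and $0$ otherwise. If $j=1$, this is $0$. Now let $j\ge2$. For $R=P_j$, we get $\gamma_R=0$. For $R=P_1=\{a,c_1\}$, we have $\nu(R)=0$, because the only member of $\mathcal U$ containing $c_1$ is $T_2=\{b,c_1,c_2\}$. So again $\gamma_R=0$. For all other pairs, $\gamma_R=-1+\nu(R)\le0$.

2) Let $|R|=3$. If $R$ is not one of the $T_i$, then $\gamma_R=-\nu(R)\le0$. If $R=T_i$, then $R\in\mathcal U$ for $i\le j$, and $R\subseteq U_j$ for $i>j$. Hence $\gamma_R=1-\nu(R)=0$.

3) Let $|R|\ge4$. Then $\gamma_R=-1+(-1)^{|R|}\nu(R)\le0$.

Since $z_R+\chi_R$ is modular, the function
$$r_j=g+\sum_{|R|\ge2}(-\gamma_R)\,z_R$$
differs from $h+u_{P_j}$ by an integer-valued modular function. By Example 2, it is a rank function over every field. ∎

**Theorem 4 (Separation).** Let $n\ge5$. For every sufficiently large integer $N$, the symmetric function $S^*=\Pi_w(2h+Nw)$ has the following properties:

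1. $K_n(S^*)=-2$. In particular, $S^*\notin\Sigma_n$.
2. $S^*+\beta_{P_j}\in\Sigma_n^p$ for every $1\le j\le t$ and every prime $p$.
3. $S^*\in\mathrm{QLR}_n^p$ for every prime $p$.

Consequently, for $n\ge5$ we have $\Sigma_n^p\subsetneq\mathrm{QLR}_n^p$ for every $p$, and $\mathrm{QLR}_n\not\subseteq\Sigma_n$.

*Proof.* We prove the items in order.

1) The functional $K_n$ is balanced and depends only on light sets. Hence $K_n(S^*)=2K_n(h)=-2$ by (7). Lemma 11 gives $S^*\notin\Sigma_n$.

2) Since $\beta_{P_j}$ is symmetric,
$$S^*+\beta_{P_j}=\Pi_w(2h+\beta_{P_j}+Nw).$$
By (5) and Proposition 15, the function $2h+\beta_{P_j}$ is the rank function $2r_j$ plus an integer-valued modular function. Neither summand depends on $p$. Proposition 8 therefore applies for all large $N$, uniformly in $j$ and $p$.

3) Let $e\in\Omega$. Choose $j$ with $e\in P_j$, which is possible because $a\in P_1$, $b\in P_2$ and $c_i\in P_i$. On the subsets of $\Omega\setminus\{e\}$, the functions $S^*$ and $S^*+\beta_{P_j}$ differ by a modular function. By item 2 and Theorem 1, the second satisfies all balanced linear rank inequalities in characteristic $p$. So does the first. ∎

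Combining Theorem 4 with the known cases [11], [14], we obtain the following.

**Corollary 16.** For $n\ge2$, we have $\Sigma_n=\mathrm{QLR}_n$ if, and only if, $n\le4$.

**Example 17 (Five parties).** Give $(A,B,C,D,E,O)$ the weights $(2,1,3,2,2,3)$. The 31 nonempty light sets and the values of $S^*$ on them are listed in Table II. Substitution shows that the left-hand side of (1) is smaller than the right-hand side by $2$.

**TABLE II. A QLR vector outside the five-party stabilizer cone**

| Light set $X$ | $S^*(X)$ |
|---|---|
| Single parties, and $AC$ | $Nw(X)$ |
| The other fourteen pairs | $Nw(X)-2$ |
| $ABC,\ ABO,\ ADE,\ BCD,\ BEO$ | $Nw(X)-4$ |
| $ABD,\ ABE,\ BCE,\ BDE,\ BDO$ | $Nw(X)-6$ |

One may take $N=150$. Indeed, $|h|\le37$ gives $|2h+\beta_{P_j}|\le75$. Also, $-\gamma_R\le2$ gives $2r_j(i)\le2(4+2\cdot31)=132$ for every party $i$, while $2h+\beta_{P_j}$ is $0$ or $1$ on single parties. Thus both conditions of Proposition 8 hold.

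## VII. CONCLUSION AND OPEN PROBLEMS

We have shown that the QLR cone describes stabilizer entropies only up to four parties. From five parties on, the purifying party must be allowed as a variable in the rank inequalities. For prime local dimension, this single change gives an exact description.

We do not list all facets of the five-party stabilizer cone. The following problems remain:

1) Determine these facets. For prime local dimension, Theorem 1 reduces this to linear rank inequalities in six variables.

2) Decide whether every facet of $\Sigma_n^p$ comes from a balanced linear rank inequality that involves only the light sets of some weighting.

## APPENDIX A: PROOF OF LEMMA 7

Let $G$ be a generator matrix of a code with rank function $g$, and let $G_X$ be its submatrix on the blocks in $X$. Let $M$ be an $m\times g(\Omega)$ matrix of indeterminates.

For each $X$, the matrix $MG_X$ has rank $\min\{m,g(X)\}$ over the field of rational functions. Choose a nonzero minor of that order. The product of these finitely many minors is a nonzero polynomial, so it is nonzero at some matrix $M_0$ over a finite extension of $\mathbb F_p$. The row space of $M_0G$ has rank function $\min\{g,m\}$. ∎

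## APPENDIX B: PROOF OF LEMMA 11

Since $K_n$ is balanced, (4) reduces both claims to showing that $K_n(\rho)\ge0$ for $\rho(X)=\log|\pi_X(L)|$, where $L$ is a subgroup of a direct sum of finite abelian groups indexed by $\Omega$.

Let $W_i$ be the group of characters of $L$ that factor through $\pi_i$. Then $\rho(X)=\log|\sum_{i\in X}W_i|$. Adjoin an element $z$ with $W_z=W_a\cap W_b$, and extend $\rho$ by the same formula.

Finite subgroups of an abelian group satisfy $|V+W|\,|V\cap W|=|V|\,|W|$. Hence the extension is monotone and submodular, and $\rho(z)=I_\rho(a;b)$.

Write $H(z|Y)=\rho(zY)-\rho(Y)$. Since $W_z\subseteq W_a$ and $W_z\subseteq W_b$, submodularity gives
$$
\begin{aligned}
\rho(z)-H(z|c_1)&=I_\rho(z;c_1)\le I_\rho(a;c_1),\\
H(z|c_{j-1})-H(z|c_j)&\le I_\rho(z;c_j|c_{j-1})\le I_\rho(x_j;c_j|c_{j-1})\qquad(2\le j\le t).
\end{aligned}
$$
Moreover, $W_z+W_{c_t}\subseteq(W_a+W_{c_t})\cap(W_b+W_{c_t})$, and so
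$$H(z|c_t)\le I_\rho(a;b|c_t).$$
The left-hand sides of these inequalities add up to $\rho(z)=I_\rho(a;b)$. Summing them gives $K_n(\rho)\ge0$. ∎
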